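\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\z}{\mathbf z}
\newcommand{\ap}{\mathbf a_p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\tm}{\widetilde m}
\newcommand{\tn}{\widetilde\nu}

\title{Strong solutions of nonlocal doubly nonlinear diffusion problems with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

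\begin{document}
\maketitle

\begin{abstract}
We consider nonlocal diffusion problems of $p$-Laplacian type governed by two arbitrary maximal monotone graphs in a metric random walk space. Assuming a Poincar\'e inequality, Solera and Toledo obtained mild solutions for $L^1$ data and strong solutions for $L^{p'}$ data of finite energy. We prove that, for dynamical boundary conditions, their mild solutions are strong for all nonlinearities and all $L^1$ data if, and only if, the random walk satisfies Doeblin's condition. This condition holds for the usual convolution kernels on bounded domains. Under the Poincar\'e inequality alone, a logarithmic integrability condition on the data suffices, and it is optimal for the initial datum. With no assumption on the space beyond connectedness and finite measure, we determine exactly when mild solutions exist and, away from saturation, show that they solve the equation pointwise. Stationary problems and nonlinear boundary conditions are also treated.

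\medskip\noindent\textbf{Keywords:} random walks, nonlocal $p$-Laplacian, porous media, Stefan problem, Hele-Shaw problem, $L^1$ data, strong solutions, Doeblin's condition.

\noindent\textbf{Mathematics Subject Classification:} 35K55, 47H06, 47J35, 60J05.
\end{abstract}

\section{Introduction and preliminaries}

This article is concerned with the existence and time regularity of solutions of doubly nonlinear nonlocal diffusion problems whose data are only integrable. They are posed in the union $\Omega$ of two disjoint subsets $\Omega_1,\Omega_2$ of a metric random walk space $[X,d,m]$ with reversible measure $\nu$. Typically, $\Omega_2$ is the nonlocal boundary of $\Omega_1$. With dynamical boundary conditions the problem reads
\begin{equation}\label{dyn}
\left\{\begin{array}{ll}
v_t-\cL u=f,\quad v\in\gamma(u),&\text{in }(0,T)\times\Omega_1,\\[3pt]
v_t-\cL u=f,\quad v\in\beta(u),&\text{in }(0,T)\times\Omega_2,\\[3pt]
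v(0)=v_0,&\text{in }\Omega,
\end{array}\right.
\end{equation}
and with nonlinear boundary conditions it reads
\begin{equation}\label{stat}
\left\{\begin{array}{ll}
v_t-\cL u=f,\quad v\in\gamma(u),&\text{in }(0,T)\times\Omega_1,\\[3pt]
v-\cL u=f,\quad v\in\beta(u),&\text{in }(0,T)\times\Omega_2,\\[3pt]
v(0)=v_0,&\text{in }\Omega_1.
\end{array}\right.
\end{equation}
Here $\gamma,\beta$ are maximal monotone graphs and $\cL$ is a Leray--Lions operator modelled on
\[
\cL u(x)=\int_\Omega|u(y)-u(x)|^{p-2}(u(y)-u(x))\,dm_x(y),\qquad 1<p<\infty .
\]
Porous medium, Stefan, Hele-Shaw and obstacle problems are particular cases.

In this generality the problems were solved by Solera and Toledo \cite{ST}. They assume that $\Omega$ is $m$-connected and of finite measure, that $m_x$ is not singular with respect to $\nu$ on $\Omega$, and that a Poincar\'e type inequality holds. Let $\cR^-$ and $\cR^+$ be the extreme values of the total mass allowed by $\gamma$ and $\beta$. By \cite[Theorem 3.4]{ST}, Problem \eqref{dyn} has a unique mild solution for $L^1$ data such that $v_0$ lies in the closure of the range of the graphs and
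\begin{equation}\label{mass}
\cR^-<M(t):=\int_\Omega v_0\,d\nu+\int_0^t\!\!\int_\Omega f\,d\nu\,ds<\cR^+\qquad\text{for }0\le t\le T.
\end{equation}
The solution is shown there to be strong when $v_0$ and $f$ belong to $L^{p'}$ and $v_0$ has finite energy. We improve this theorem as follows.
\begin{enumerate}
\item If the walk satisfies Doeblin's condition, all these mild solutions belong to $W^{1,1}(0,T;L^1)$, with no further assumption on the data or the graphs (Theorem \ref{main}). This covers $\R^N$ with an integrable kernel that is positive near the origin and a bounded set $\Omega$.
\item Among the spaces considered in \cite{ST}, Doeblin's condition is also necessary (Theorem \ref{iff}). If it fails, every porous medium problem in the slow diffusion range has a mild solution with $f=0$ and infinite variation in time.
\item Under the Poincar\'e inequality alone, $f\in L\log L$ and a logarithmic energy condition on $v_0$ give strong solutions. On a certain weighted graph the latter condition is necessary and sufficient for nonnegative initial data (Example \ref{ex}).
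\item For existence, neither the Poincar\'e inequality nor nonsingularity is needed. A mild solution exists exactly when \eqref{mass} holds with non-strict inequalities. Under \eqref{mass} there is always a function $u$ for which \eqref{dyn} holds pointwise.
\end{enumerate}
Problem \eqref{stat} is treated in Theorem \ref{second}, and the stationary problem in Theorem \ref{ell}. The results include the boundary operator of Dipierro--Ros-Oton--Valdinoci type, for which the Poincar\'e inequality may fail and general graphs were left open in \cite[Subsection 2.3]{ST}.

The main tool is a \emph{linear} inequality $PU\le CU+g$, with $g$ integrable, between the function $U=\int (u^\pm)^{p-1}dt$ and its average $PU$ under the walk. On short time intervals $U$ is finite on some non-null set. Connectedness then makes it finite almost everywhere, and Doeblin's condition makes it integrable.

The local theory goes back to \cite{BCS,AIMT}. The case of $p=2$, one graph and a convolution kernel is studied in \cite{AMRT08}, and Leray--Lions operators with linear graphs in \cite{MST}; see also \cite{AMRT}. For the filtration equation on weighted graphs, where the measure may be infinite, $\ell^1$ mild solutions and bounded pointwise solutions are constructed in \cite{BSW,BHSW}. Related doubly nonlinear equations appear in \cite{MT,SZ}. For homogeneous equations without forcing, the estimate of B\'enilan and Crandall \cite{BC} gives $\|v_t\|_1\le C/t$, which just fails to be integrable. In the linear theory, the link between uniform ergodicity and solvability of the Poisson equation is classical \cite{Lin}.

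We borrow the two-parameter monotone approximation from \cite{AW,ST}. Our notion of solution adapts that of renormalized solution \cite{CW,AAB}. The smoothing estimate \eqref{smooth} is obtained from the Poincar\'e inequality as in the local case \cite{GMP}.

\subsection{Metric random walk spaces}

Let $(X,d)$ be a Polish space and $m=(m_x)_{x\in X}$ a measurable family of Borel probability measures. Let $\nu$ be a $\sigma$-finite reversible measure, that is, $dm_x(y)d\nu(x)$ is symmetric. Fix disjoint non-null Borel sets $\Omega_1,\Omega_2$, put $\Omega=\Omega_1\cup\Omega_2$, and let $Q$ be either
\[
Q_1=\Omega\times\Omega\qquad\text{or}\qquad Q_2=Q_1\setminus(\Omega_2\times\Omega_2).
\]
Write $\tm_x$ for the restriction of $m_x$ to $\{y:(x,y)\in Q\}$, and $d\mu=d\tm_x(y)d\nu(x)$. The measure $\mu$ is symmetric, so a $\nu$-null set is $\tm_x$-null for a.e.\ $x$. We write $A^c=\Omega\setminus A$ and $\nabla u(x,y)=u(y)-u(x)$. Lebesgue spaces and norms refer to $\nu$ unless indicated otherwise.

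\begin{assumption}\label{A1}
$\nu(\Omega)<\infty$, and $\mu(A\times A^c)>0$ whenever $0<\nu(A)<\nu(\Omega)$.
\end{assumption}

For $Q=Q_1$ the second condition is $m$-connectedness. It implies that $\kappa(x):=\tm_x(\Omega)\in(0,1]$ a.e. Set
\[
Ph(x)=\frac1{\kappa(x)}\int h\,d\tm_x,\qquad d\tn=\kappa\,d\nu .
\]
Then $P1=1$ and $\int gPh\,d\tn=\int hPg\,d\tn$ for $g,h\ge0$. Also, $\kappa P$ is a contraction in every $L^q(\Omega)$. The next two conditions are assumed only where this is stated.

\begin{definition}
The \emph{Poincar\'e inequality} (PI) holds if for every $l>0$ there is $\Lambda$ such that
\[
\|u\|_p\le\Lambda\Big(\|\nabla u\|_{L^p(\mu)}+\Big|\int_Zu\,d\nu\Big|\Big)\qquad\text{for all }u\in L^p(\Omega),\ Z\subset\Omega\text{ with }\nu(Z)\ge l.
\]
\emph{Doeblin's condition} (DC) holds if there are $N\in\N$ and $\varepsilon>0$ such that
\[
\sum_{j=0}^NP^j\1_{A^c}\ge\varepsilon\quad\text{a.e.\ in }\Omega\qquad\text{for all }A\subset\Omega\text{ with }\nu(A)\le\varepsilon.
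\]
\end{definition}

For $Q=Q_1$, (PI) is Assumption 5 of \cite{ST}. Condition (DC) says that the walk leaves small sets in bounded time with probability bounded below. It is the classical criterion for uniform ergodicity \cite[Chapter 16]{MeTw}, written for the averaged kernel. Examples are given in Appendix \ref{app}.

\subsection{Maximal monotone graphs and truncations}

Let $\theta_x=\gamma$ for $x\in\Omega_1$ and $\theta_x=\beta$ for $x\in\Omega_2$. We write $v\in\theta(u)$ if $v(x)\in\theta_x(u(x))$ a.e. Put $\theta^-(x)=\inf\operatorname{Ran}\theta_x$, $\theta^+(x)=\sup\operatorname{Ran}\theta_x$ and $\cR^\pm=\int_\Omega\theta^\pm d\nu$.

\begin{assumption}\label{A2}
$0\in\gamma(0)\cap\beta(0)$ and $\cR^-<\cR^+$.
\end{assumption}

Assumptions \ref{A1} and \ref{A2} are in force throughout. For $\ell\ge0$, the set $\theta_x([-\ell,\ell])$ is a closed interval. Denote its endpoints, which may be infinite, by $e^-_\ell(x)\le0\le e^+_\ell(x)$. Then $e_\ell^\pm\to\theta^\pm$ as $\ell\to\infty$. For $v\in\theta(u)$,
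\begin{equation}\label{lev}
v>e^+_\ell\ \Rightarrow\ u>\ell\ \Rightarrow\ v\ge e_\ell^+\in\theta(\ell),
\end{equation}
and symmetrically for $e_\ell^-$. Define
\[
T_\ell u=\max\{-\ell,\min\{u,\ell\}\},\qquad S_\ell v=\max\{e_\ell^-,\min\{v,e_\ell^+\}\},\qquad d_\ell(v)=|v-S_\ell v|.
\]
By \eqref{lev}, $v\in\theta(u)$ implies $S_\ell v\in\theta(T_\ell u)$. If $\theta^-\le v\le\theta^+$, then $|v|\ge d_\ell(v)\to0$.

The derivative of an absolutely continuous function vanishes a.e.\ on each level set. Hence, if $v\in\theta(u)$ is absolutely continuous in $t$, \eqref{lev} gives
\begin{equation}\label{chain}
\partial_t(v-e_\ell^+)^+=\1_{\{u>\ell\}}v_t,\quad \partial_t(e_\ell^--v)^+=-\1_{\{u<-\ell\}}v_t,\quad \partial_tS_\ell v=\1_{\{|u|\le\ell\}}v_t .
\end{equation}
Given two pairs $v_i\in\theta(u_i)$, let $E=\{u_1>u_2\}\cup\{v_1>v_2\}$. On $E$ we have $u_1\ge u_2$ and $v_1\ge v_2$. Therefore
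\begin{equation}\label{E}
\1_E(v_1-v_2)=(v_1-v_2)^+,\qquad \1_E\,\partial_t(v_1-v_2)=\partial_t(v_1-v_2)^+,
\end{equation}
the second identity holding when the $v_i$ are absolutely continuous in $t$.

\section{Nonlocal stationary problems}

We first prove three lemmas on the diffusion operator. They are used both here and in Section \ref{sec3}.

\subsection{Operators of Leray--Lions type and the flux across a level}

As in \cite{MST,ST}, let $\ap(x,y,r)$ be measurable in $(x,y)$ and, for $\mu$-a.e.\ $(x,y)$, continuous and strictly increasing in $r$, with
\[
\ap(x,y,r)=-\ap(y,x,-r),\qquad|\ap(x,y,r)|\le C_p(1+|r|^{p-1}),\qquad\ap(x,y,r)r\ge c_p|r|^p,
\]
where $c_p,C_p>0$. For measurable $u:\Omega\to\R$ put $\z_u(x,y)=\ap(x,y,\nabla u(x,y))$. We call $u$ \emph{admissible} if $\z_u(x,\cdot)\in L^1(\tm_x)$ for a.e.\ $x$, and then set
\[
\cL u(x)=\int\z_u(x,y)\,d\tm_x(y).
\]
When $\Omega_2$ is the $m$-boundary of $\Omega_1$ and $Q=Q_j$, the restriction of $-\cL u$ to $\Omega_2$ is the Neumann operator $\mathcal N_j^{\ap}u$ of \cite{ST}.

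Suppose that $\z_u\in L^q(\mu)$ and $\zeta\in L^{q'}(\Omega)$. Since $\z_u$ is antisymmetric,
\begin{equation}\label{ibp}
-\int_\Omega\zeta\,\cL u\,d\nu=\frac12\int\z_u\nabla\zeta\,d\mu=\int_{\{u(x)>u(y)\}}|\z_u|\,(\zeta(x)-\zeta(y))\,d\mu .
\end{equation}
In particular, if $\z_{u_1},\z_{u_2}\in L^1(\mu)$ and $\{u_1>u_2\}\subset E\subset\{u_1\ge u_2\}$, then
\begin{equation}\label{kato}
\int_E(\cL u_1-\cL u_2)\,d\nu=-\int_{E\times E^c}|\z_{u_1}-\z_{u_2}|\,d\mu\le0 .
\end{equation}
If $F,H$ are primitives of $g\ge0$ and $g^{1/p}$, H\"older's inequality gives $|H(a)-H(b)|^p\le|a-b|^{p-1}|F(a)-F(b)|$. This yields the Stroock--Varopoulos type inequality
\begin{equation}\label{SV}
\int_{\{u(x)>u(y)\}}|\z_u|\,\big(F(u(x))-F(u(y))\big)\,d\mu\ge\frac{c_p}2\int|\nabla H(u)|^p\,d\mu .
\end{equation}

For $\ell\ge0$, the \emph{flux across the levels $\pm\ell$} is
\[
\Phi_\ell(u)=\int_{\{u(y)\le\ell<u(x)\}}|\z_u|\,d\mu+\int_{\{u(x)<-\ell\le u(y)\}}|\z_u|\,d\mu .
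\]
For bounded $u$, \eqref{ibp} gives
\begin{equation}\label{flux}
\Phi_\ell(u)=-\int_\Omega\big(\1_{\{u>\ell\}}-\1_{\{u<-\ell\}}\big)\cL u\,d\nu .
\end{equation}
By Fatou's lemma, $\Phi_\ell(u)\le\liminf\Phi_\ell(u_n)$ if $u_n\to u$ a.e.\ and $\{|u|=\ell\}$ is null. The last condition excludes only countably many $\ell$.

\begin{lemma}\label{trunc}
If $u$ is admissible, then $\|\cL T_\ell u-\1_{\{|u|\le\ell\}}\cL u\|_1\le2\Phi_\ell(u)$.
\end{lemma}

\begin{proof}
Both $\z_{T_\ell u}(x,y)$ and $\1_{\{|u(x)|\le\ell\}}\z_u(x,y)$ lie between $0$ and $\z_u(x,y)$. They agree when $u(x)$ and $u(y)$ belong to the same one of the intervals $(-\infty,-\ell)$, $[-\ell,\ell]$, $(\ell,\infty)$. The integral of $|\z_u|$ over the remaining pairs is at most $2\Phi_\ell(u)$.
\end{proof}

\begin{lemma}\label{lin}
Let $u$ be bounded, $c_0=2^{1-p}c_p$ and $C_0=C_p+c_p$. There are functions $\rho_\pm\ge0$ with $\|\rho_\pm\|_1\le2\Phi_0(u)$ such that $w_\pm=(u^\pm)^{p-1}$ satisfy
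\[
c_0\,\kappa Pw_\pm\le\pm\1_{\{\pm u>0\}}\cL u+C_0\,\kappa(1+w_\pm)+\rho_\pm .
\]
\end{lemma}

\begin{proof}
By symmetry we only consider $w=w_+$. We claim that
\[
c_0w(y)\le\1_{\{u(x)>0\}}\z_u+C_0(1+w(x))+|\z_u|\,\big|\1_{\{u(x)>0\}}-\1_{\{u(y)>0\}}\big| .
\]
If $u(y)\le0$, the left side is zero and the right side is nonnegative. If $u(y)>0$ and $u(y)\ge2u(x)$, then $\z_u\ge c_0w(y)$, and the first and last terms add up to $\z_u$. If $0<u(y)<2u(x)$, then $|\z_u|\le C_p(1+w(x))$ and $c_0w(y)\le c_pw(x)$. This proves the claim. Integrate it with respect to $\tm_x$, and let $\rho_+(x)$ be the integral of the last term.
\end{proof}

\begin{lemma}\label{prop}
Let $0\le U_n\uparrow U$, and let $g_n\ge0$ be bounded in $L^1(\Omega)$. Suppose that
\[
c_0\,\kappa PU_n\le\big(C_0\kappa+\tfrac1n\big)U_n+g_n
\]
and that $U$ is finite on a non-null set. Then $U+PU<\infty$ a.e. If {\rm(DC)} holds, then $U\in L^1(\tn)$.
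\end{lemma}

\begin{proof}
By Fatou's lemma, $g=\kappa^{-1}\liminf g_n\in L^1(\tn)$. Since $1/n\le\kappa(x)$ for large $n$,
\begin{equation}\label{PU}
c_0PU\le(C_0+1)U+g .
\end{equation}
Thus $PU<\infty$ a.e.\ on $B=\{U<\infty\}$, which forces $\mu(B\times B^c)=0$. By Assumption \ref{A1}, $B^c$ is null.

Suppose that $\int_ZU\,d\tn<\infty$ for some set $Z$. Multiply \eqref{PU} by $P^j\1_Z\le1$ and use the symmetry of $P$. By induction,
\begin{equation}\label{ind}
\int U\,P^j\1_Z\,d\tn<\infty\qquad\text{for all }j\ge0 .
\end{equation}
First take for $Z$ a non-null set on which $U$ is bounded. The set $B_0=\{\sum_jP^j\1_Z=0\}$ is disjoint from $Z$ and satisfies $\mu(B_0\times B_0^c)=0$, so it is null. With $\varepsilon$ as in (DC), we can therefore choose $J$ and $\eta>0$ so that $A=\{\sum_{j\le J}P^j\1_Z<\eta\}$ has $\nu(A)\le\varepsilon$. By \eqref{ind}, $\int_{A^c}U\,d\tn<\infty$. Now \eqref{ind} with $Z=A^c$ and (DC) give $U\in L^1(\tn)$.
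\end{proof}

\subsection{Existence and uniqueness of solutions for integrable data}

\begin{definition}\label{defell}
Let $\varphi\in L^1(\Omega)$. A \emph{solution of $(GP_\varphi)$} is a pair $[u,v]$, with $u$ admissible and $v\in L^1(\Omega)$, such that
\[
v\in\theta(u),\qquad v-\cL u=\varphi\ \text{ a.e.},\qquad\liminf_{\ell\to\infty}\Phi_\ell(u)=0 .
\]
\end{definition}

The last condition is automatic when $\z_u\in L^1(\mu)$, so the solutions of \cite{ST} are solutions in this sense. Without it uniqueness fails (Example \ref{ex}).

\begin{theorem}[Contraction and comparison principle]\label{contr}
Let $[u_i,v_i]$ solve $(GP_{\varphi_i})$, $i=1,2$. Then $\int v_i\,d\nu=\int\varphi_i\,d\nu$ and $\|(v_1-v_2)^+\|_1\le\|(\varphi_1-\varphi_2)^+\|_1$. If $\varphi_1=\varphi_2$, then $v_1=v_2$ and $u_1-u_2$ is constant.
\end{theorem}

\begin{proof}
When $\z_{u_i}\in L^1(\mu)$, the mass identity follows from \eqref{ibp}, and \eqref{E} and \eqref{kato} give
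\begin{equation}\label{basic0}
\int_\Omega(v_1-v_2)^+d\nu\le\int_E(\varphi_1-\varphi_2)\,d\nu .
\end{equation}
For a general solution, $[T_\ell u,S_\ell v]$ solves the problem with datum $\varphi^\ell=S_\ell v-\cL T_\ell u$. By Lemma \ref{trunc},
\[
\|\varphi^\ell-\varphi\|_1\le\int_{\{|u|>\ell\}}(|v|+|\varphi|)\,d\nu+2\Phi_\ell(u),
\]
which tends to zero along a sequence $\ell\to\infty$. The first two assertions follow.

If $\varphi_1=\varphi_2$, then $v_1=v_2$, so $\cL T_\ell u_1-\cL T_{\ell'}u_2\to0$ in $L^1$ along suitable sequences. For $b\in\R$, apply \eqref{kato} to $T_\ell u_1$ and $T_{\ell'}u_2+b$, and use Fatou's lemma. We find $\z_{u_1}=\z_{u_2}$ $\mu$-a.e.\ on $B\times B^c$, where $B=\{u_1-u_2>b\}$. Strict monotonicity gives $\mu(B\times B^c)=0$. So $B$ or $B^c$ is null for every $b$.
\end{proof}

The next result extends \cite[Theorem 2.7]{ST}, where $\varphi\in L^{p'}$ and (PI) is assumed.

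\begin{theorem}\label{ell}
If $\varphi\in L^1(\Omega)$ and $\cR^-<\int\varphi\,d\nu<\cR^+$, then $(GP_\varphi)$ has a solution. Under {\rm(DC)} it satisfies $\z_u\in L^1(\mu)$.
\end{theorem}

\begin{proof}
\emph{Step A (An approximate problem).} For $n,k\in\N$ put
\[
\psi_{n,k}(r)=\tfrac1n(r^+)^{p-1}-\tfrac1k(r^-)^{p-1},\qquad\varphi_{n,k}=\max\{\min\{\varphi,n\},-k\}.
\]
Choose $R\ge n+k$ with $\psi_{n,k}(R)>n$ and $\psi_{n,k}(-R)<-k$. For measurable $\bar u$ with $|\bar u|\le R$, let
\begin{equation}\label{G}
G[\bar u](x,r)=\psi_{n,k}(r)-\int\ap(x,y,\bar u(y)-r)\,d\tm_x(y)-\varphi_{n,k}(x).
\end{equation}
This function is continuous and strictly increasing in $r$, nonincreasing in $\bar u$, positive at $r=R$ and negative at $r=-R$. Hence the scalar inclusion $-G[\bar u](x,u(x))\in\theta_x(u(x))$ defines a measurable $u$ with $|u|\le R$, and the map $\bar u\mapsto u$ preserves order. Its iterates starting from $-R$ increase. By dominated convergence and the closedness of $\theta_x$, their limit gives a bounded pair with
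\begin{equation}\label{appell}
v_{n,k}+\psi_{n,k}(u_{n,k})-\cL u_{n,k}=\varphi_{n,k},\qquad v_{n,k}\in\theta(u_{n,k}).
\end{equation}

\emph{Step B (Monotonicity and estimates).} Label by $1$ and $2$ two of these problems, with $n_1\le n_2$ and $k_1\ge k_2$. Then $\varphi_1\le\varphi_2$ and $\psi_1\ge\psi_2$, so \eqref{basic0} gives
\[
\int_\Omega(v_1-v_2)^+d\nu+\int_\Omega(\psi_2(u_1)-\psi_2(u_2))^+d\nu\le0 .
\]
Thus $u_{n,k}$ and $v_{n,k}$ increase with $n$ and decrease with $k$. Denote their limits in $n$ by $u_k,v_k$, and the limits of these by $u,v$. For now $u_k$ and $u$ may take infinite values. Comparison with the zero solution and \eqref{flux} give
\begin{equation}\label{estell}
\|v_{n,k}\|_1\le\|\varphi\|_1,\qquad\Phi_\ell(u_{n,k})\le\int_{\{|u_{n,k}|>\ell\}}|\varphi|\,d\nu .
\end{equation}
In particular $v_{n,k}\to v_k\to v$ in $L^1$.

\emph{Step C (Taking limits).} Let $k$ be so large that $\int\max\{\varphi,-k\}\,d\nu<\cR^+$. Suppose that $u_k=+\infty$ a.e. Then $v_k=\theta^+$ and $u_{n,k}^-\to0$ boundedly. Integrating \eqref{appell} gives $\cR^+\le\int\max\{\varphi,-k\}\,d\nu$, a contradiction.

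By Lemma \ref{lin}, \eqref{appell} and \eqref{estell}, Lemma \ref{prop} therefore applies to $U_n=(u_{n,k}^+)^{p-1}$. Since $u_{1,k}\le u_{n,k}\le u_k$, dominated convergence gives $\cL u_{n,k}\to\cL u_k$ a.e. The flux bound in \eqref{estell} passes to $u_k$ for all but countably many $\ell$. So $[u_k,v_k]$ is a solution with datum $\max\{\varphi,-k\}+\frac1k(u_k^-)^{p-1}\ge\varphi$.

Theorem \ref{contr} now yields $\int v\,d\nu\ge\int\varphi\,d\nu>\cR^-$, so $u>-\infty$ on a non-null set. The inequality of Lemma \ref{lin} for $(u_{n,k}^-)^{p-1}$ passes to the limit in $n$, by bounded convergence and Fatou's lemma. Hence Lemma \ref{prop} applies to $U_k=(u_k^-)^{p-1}$, and we may let $k\to\infty$ in the same way. Under (DC) the lemma gives $|u|^{p-1}\in L^1(\tn)$, whence $\z_u\in L^1(\mu)$.
\end{proof}

\section{Doubly nonlinear diffusion problems}\label{sec3}

We treat both evolution problems at once. Let $\Omega_d=\Omega$ for \eqref{dyn} and $\Omega_d=\Omega_1$ for \eqref{stat}. Write $\cD v=v_t$ on $\Omega_d$ and $\cD v=v$ on $\Omega_d^c$. By \emph{data} we mean
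\[
v_0\in L^1(\Omega_d)\ \text{ with }\ \theta^-\le v_0\le\theta^+,\qquad f\in L^1((0,T)\times\Omega).
\]

\subsection{Notions of solution and the contraction principle}

Mild solutions are understood as in \cite{ST}. They are the uniform limits of implicit Euler approximations of $v_t+\cB v\ni f$ in $L^1(\Omega_d)$, with $f=0$ on $\Omega_d^c$. The operator $\cB$ consists of the restrictions to $\Omega_d$ of the pairs $(v,-\cL u)$ with $u\in L^p(\Omega)$, $v\in L^1(\Omega)$, $v\in\theta(u)$, and $v=\cL u$ on $\Omega_d^c$. It is accretive by \eqref{E} and \eqref{kato}.

We use the following facts on accretive operators; see \cite{Ben} or \cite[Appendix]{AMRT}. A $W^{1,1}$ solution of the inclusion is mild. A uniform limit of mild solutions whose right-hand sides converge in $L^1$ is mild. Finally, a mild solution is the only \emph{integral solution} with its data, that is, the only continuous function with initial value $v_0$ such that
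\[
\|v(t)-\hat v\|_1\le\|v(s)-\hat v\|_1+\int_s^t[v-\hat v,f-\hat f]_+\,dr\qquad\text{for }s\le t,\ (\hat v,\hat f)\in\cB .
\]
Here $[a,b]_+=\max\{\int\xi b\,d\nu:\xi\in\operatorname{sign}a\}$, which is upper semicontinuous.

\begin{definition}\label{defsol}
A \emph{solution} on $[0,T]$ is a pair $[u,v]$ of real measurable functions on $(0,T)\times\Omega$, with $v$ integrable and $v|_{\Omega_d}\in C([0,T];L^1(\Omega_d))$, such that
\begin{enumerate}
\item $\int_0^T\!\int|\z_{u(t)}(x,y)|\,d\tm_x(y)\,dt<\infty$ for a.e.\ $x\in\Omega$;
\item $v(\cdot,x)$ is absolutely continuous on $[0,T]$ and $v(0,x)=v_0(x)$ for a.e.\ $x\in\Omega_d$;
\item $v\in\theta(u)$ and $\cD v-\cL u=f$ a.e.;
\item $\liminf_{\ell\to\infty}\int_0^T\Phi_\ell(u(t))\,dt=0$.
\end{enumerate}
It is \emph{strong} if $v|_{\Omega_d}\in W^{1,1}(0,T;L^1(\Omega_d))$.
\end{definition}

If $\z_u\in L^1(0,T;L^1(\mu))$, conditions 1 and 4 are automatic and the solution is strong. When $u(t)\in L^p(\Omega)$ for a.e.\ $t$, our strong solutions are those of \cite{ST}.

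\begin{theorem}[Contraction and comparison principle]\label{contr2}
Let $[u_i,v_i]$ be solutions with data $v_{0,i},f_i$. Then, for $0\le t\le T$,
\begin{equation}\label{L1}
\begin{split}
\int_{\Omega_d}(v_1-v_2)^+(t)\,d\nu&+\int_0^t\!\!\int_{\Omega_d^c}(v_1-v_2)^+d\nu\,ds\\
&\le\int_{\Omega_d}(v_{0,1}-v_{0,2})^+d\nu+\int_0^t\!\!\int_\Omega(f_1-f_2)^+d\nu\,ds .
\end{split}
\end{equation}
If $[u,v]$ solves \eqref{dyn}, then $v$ is the mild solution and $\int v(t)\,d\nu=M(t)$. If it solves \eqref{stat} with $f=0$ on $\Omega_2$, then $v|_{\Omega_1}$ is the mild solution whenever the latter exists.
\end{theorem}

\begin{proof}
When the $\z_{u_i}$ are integrable, \eqref{E} and \eqref{kato} give
\begin{equation}\label{basic}
\frac d{dt}\int_{\Omega_d}(v_1-v_2)^+d\nu+\int_{\Omega_d^c}(v_1-v_2)^+d\nu\le\int_{E(t)}(f_1-f_2)\,d\nu .
\end{equation}
For a general solution, $[T_\ell u,S_\ell v]$ is a solution with right-hand side $f^\ell=\cD S_\ell v-\cL T_\ell u$. By \eqref{chain} and Lemma \ref{trunc},
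\[
\int_0^T\|f^\ell-f\|_1\,dt\le\iint_{\{|u|>\ell\}}(|v|+|f|)\,d\nu\,dt+2\int_0^T\Phi_\ell(u)\,dt .
\]
This tends to zero along a sequence, while $S_\ell v\to v$ in $C([0,T];L^1(\Omega_d))$ and in $L^1((0,T)\times\Omega)$. This proves \eqref{L1} and the mass identity.

For \eqref{dyn}, $S_\ell v$ is a $W^{1,1}$ solution of the inclusion with right-hand side $f^\ell$, so $v$ is mild. For \eqref{stat}, each $(\hat v,\hat f)\in\cB$ gives a solution independent of time. Add the two versions of \eqref{basic} for this solution and $[T_\ell u,S_\ell v]$. We obtain
\[
\frac d{dt}\|S_\ell v-\hat v\|_{L^1(\Omega_1)}\le[S_\ell v-\hat v,f-\hat f]_++\|f^\ell-f\|_1 .
\]
In the limit, $v|_{\Omega_1}$ is an integral solution.
\end{proof}

\subsection{Existence of solutions up to saturation}

For $1\le q<\infty$ consider the following condition on the data:
\begin{equation}\tag{$H_q$}
\int_1^\infty\ell^{(p-1)(q-1)-1}\int_{\Omega_d}d_\ell(v_0)\,d\nu\,d\ell<\infty,\qquad
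f\in\begin{cases}L^q((0,T)\times\Omega),&q>1,\\ L\log L((0,T)\times\Omega),&q=1.\end{cases}
\end{equation}

\begin{remark}\label{remH}
Let $\theta=\partial j$ with $j(0)=0$. Then $\int_0^\infty d_\ell(v_0)\,d\ell=j^*(v_0)$, so $(H_{p'})$ is the hypothesis of \cite[Theorem 3.4]{ST} for strong solutions, without the requirement $v_0\in L^{p'}$. For the graph $|r|^{s-1}r$,
\[
\int_1^\infty d_\ell(v_0)\,\frac{d\ell}\ell=\int_1^\infty(|v_0|-\ell^s)^+\frac{d\ell}\ell\le\frac1s|v_0|\log^+|v_0| .
\]
Thus $(H_1)$ holds when $v_0$ and $f$ are in $L\log L$. The same is true for the Stefan and Hele-Shaw graphs.
\end{remark}

\begin{proposition}\label{key}
For any data there are a measurable $u:(0,T)\times\Omega\to[-\infty,\infty]$ and an integrable $v$, with $v|_{\Omega_d}\in C([0,T];L^1(\Omega_d))$ and $v(0)=v_0$, that have the following property. If $0<\tau\le T$ and
\begin{equation}\label{nonsat}
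\int_{\Omega_d}\theta^-d\nu<\int_{\Omega_d}v(t)\,d\nu<\int_{\Omega_d}\theta^+d\nu\qquad\text{for }0\le t\le\tau,
\end{equation}
then $[u,v]$ is a solution on $[0,\tau]$. Moreover:
\begin{enumerate}
\item[\rm(a)] under {\rm(DC)}, $\z_u\in L^1(0,\tau;L^1(\mu))$;
\item[\rm(b)] under {\rm(PI)} and $(H_q)$, $|u|^{p-1}$ and $\cD v$ belong to $L^q((0,\tau)\times\Omega)$.
\end{enumerate}
In both cases the solution is strong.
\end{proposition}

\begin{proof}
\emph{Step A (An approximate problem).} Let
\[
f_{n,k}=\max\{\min\{f,n\},-k\},\qquad v^0_{n,k}=\max\{\min\{v_0,n,e_n^+\},-k,e_k^-\}.
\]
We construct a bounded solution of
\begin{equation}\label{appev}
\cD v_{n,k}+\psi_{n,k}(u_{n,k})-\cL u_{n,k}=f_{n,k},\qquad v_{n,k}\in\theta(u_{n,k}),\qquad v_{n,k}(0)=v^0_{n,k}.
\end{equation}
Take $R$ and $G[\bar u]$ as in \eqref{G}, with $f_{n,k}$ in place of $\varphi_{n,k}$ and with $\bar u$ depending on $t$. Consider
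\begin{equation}\label{frozen}
\cD v+G[\bar u](t,x,u)=0,\qquad v\in\theta(u),\qquad|u|\le R,\qquad v(0)=v^0_{n,k}.
\end{equation}
On $\Omega_d^c$ this is the scalar inclusion solved before.

On $\Omega_d$, let $\vartheta=\theta+\partial I_{[-R,R]}$, where $I$ is the convex indicator function. This graph is maximal monotone and surjective. In $L^2((0,T)\times\Omega_d)$, the operator $\{(v,G[\bar u](\cdot,u)):v\in\vartheta(u)\}$ is monotone, is defined everywhere, and has bounded range. It is maximal, because its resolvent equation is solved pointwise. Its sum with the maximal monotone operator $v\mapsto v_t$, $v(0)=v^0_{n,k}$, is therefore maximal monotone. The inverse of the sum is bounded on bounded sets, so the sum is surjective. (For these two facts see \cite[Chapter II]{Bre}.)

This solves \eqref{frozen} with $\vartheta$ in place of $\theta$. On $\{v>e_R^+\}$ we have $u=R$, and hence $v_t<0$. So $v\le e_R^+$, and likewise $v\ge e_R^-$. It follows that $v\in\theta(u)$.

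Let $\bar u_1\le\bar u_2$, and let $[u_i,v_i]$ be corresponding solutions. By \eqref{E}, on $\Omega_d$,
\[
\partial_t(v_1-v_2)^+\le-\big(G[\bar u_2](\cdot,u_1)-G[\bar u_2](\cdot,u_2)\big)^+ .
\]
Thus $v_1\le v_2$ and $u_1\le u_2$. Iterating from $\bar u=-R$ gives an increasing bounded sequence of pairs, whose limit solves \eqref{appev}.

\emph{Step B (Monotonicity and equicontinuity).} As in Theorem \ref{ell}, \eqref{basic} shows that $u_{n,k},v_{n,k}$ increase with $n$ and decrease with $k$. Define $u_k,v_k,u,v$ as there. By \eqref{basic}, inequality \eqref{L1} also holds for \eqref{appev} with $\psi_{n,k}$ fixed. In particular, $v_{n,k}$ is bounded in $C([0,T];L^1(\Omega_d))$ and in $L^1((0,T)\times\Omega)$.

Fix $j\in\N$ and put $\hat v=v^0_{n\wedge j,k\wedge j}$. Choose $\hat u$ with $|\hat u|\le j$ and $\hat v\in\theta(\hat u)$, and extend both by zero to $\Omega$. This pair is a stationary solution of \eqref{appev} with a right-hand side bounded in terms of $j$ only. Comparing with it and with a time translate, we get
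\[
\begin{split}
\|v_{n,k}(t+h)-v_{n,k}(t)\|_{L^1(\Omega_d)}\le{}&2\|v_0-v^0_{j,j}\|_{L^1(\Omega_d)}+C_jh\\
&+\int_0^h\|f\|_1\,ds+\int_0^{T-h}\|f(s+h)-f(s)\|_1\,ds .
\end{split}
\]
So the family is equicontinuous. Hence $v_{n,k}\to v_k\to v$ in both of the spaces above, and $v(0)=v_0$.

\emph{Step C (Estimates).} Multiply \eqref{appev} by $\1_{\{u_{n,k}>\ell\}}-\1_{\{u_{n,k}<-\ell\}}$. Using \eqref{chain} and \eqref{flux}, and dropping nonnegative terms, we find
\begin{equation}\label{fl}
\int_0^T\Phi_\ell(u_{n,k})\,dt\le\int_{\Omega_d}d_\ell(v_0)\,d\nu+\iint_{\{|u_{n,k}|>\ell\}}|f|\,d\nu\,dt .
\end{equation}
The same holds with $\tau$ in place of $T$. Lemma \ref{trunc}, \eqref{chain} and \eqref{fl} give a constant $C_\ell$, independent of $n,k$, with
\begin{equation}\label{BV}
\int_0^T\|\partial_tS_\ell v_{n,k}\|_{L^1(\Omega_d)}\,dt\le C_\ell .
\end{equation}
For $I=[t_1,t_2]$ put $U^\pm_{n,k}=\int_I(u^\pm_{n,k})^{p-1}dt$. On $\Omega_d$, \eqref{chain} with $\ell=0$ gives
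\[
\pm\int_I\1_{\{\pm u_{n,k}>0\}}\partial_tv_{n,k}\,dt\le|v_{n,k}(t_2)| .
\]
On $\Omega_d^c$ the corresponding term is at most $\int_I|v_{n,k}|\,dt$. Now integrate Lemma \ref{lin} over $I$, and use \eqref{appev} and \eqref{fl}. We obtain
\begin{equation}\label{Unk}
c_0\kappa PU^+_{n,k}\le\big(C_0\kappa+\tfrac1n\big)U^+_{n,k}+g_{n,k},\qquad
c_0\kappa PU^-_{n,k}\le\big(C_0\kappa+\tfrac1k\big)U^-_{n,k}+g_{n,k},
\end{equation}
where $g_{n,k}\ge0$ is bounded in $L^1(\Omega)$.

\emph{Step D (A bound on a set independent of time).} By \eqref{nonsat} and uniform convergence, there is $k_0$ such that $\bar v=v_{k_0}$ satisfies $\int_{\Omega_d}\bar v(t)\,d\nu<\int_{\Omega_d}\theta^+d\nu$ on $[0,\tau]$. Fix $t_0\in[0,\tau]$. Since $\bar v(t_0)<\theta^+$ on a non-null set, there are $\ell$ and $\eta>0$ such that
\[
Z_0=\{x\in\Omega_d:\ S_\ell\bar v(t_0,x)+\eta<e^+_\ell(x)\}
\]
is non-null. The curve $S_\ell\bar v$ is continuous in $L^1(\Omega_d)$, and it has bounded variation by \eqref{BV}. So its variation is less than $\eta\,\nu(Z_0)$ on some interval $I$ that is a neighbourhood of $t_0$ in $[0,\tau]$. A maximum over finitely many times is bounded by a sum of increments. By monotone convergence, therefore,
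\[
\int_{\Omega_d}\sup_{t\in I\cap\mathbb Q}|S_\ell\bar v(t)-S_\ell\bar v(t_0)|\,d\nu<\eta\,\nu(Z_0).
\]
The supremum is thus at most $\eta$ on a non-null set $Z\subset Z_0$. By continuity, $\bar v<e_\ell^+$ a.e.\ on $I\times Z$. Since $v_{n,k_0}\le\bar v$, \eqref{lev} gives $u_{k_0}\le\ell$ there. Lemma \ref{prop} now applies to $(U^+_{n,k_0})_n$.

In the same way we find $\ell'$, a neighbourhood $I'$ of $t_0$, and a non-null set $Z'$ such that $v>e^-_{\ell'}$ on $I'\times Z'$. There $v_k>e_{\ell'}^-$ for every $k$, so $u_k\ge-\ell'$ and $u\ge-\ell'$. Let $n\to\infty$ in the second inequality of \eqref{Unk}, with $g_k=\liminf_ng_{n,k}$. Lemma \ref{prop} then applies to $\big(\int_{I'}(u_k^-)^{p-1}dt\big)_k$.

Finitely many such neighbourhoods cover $[0,\tau]$. Hence
\begin{equation}\label{fin}
U:=\int_0^\tau\big((u_{k_0}^+)^{p-1}+(u^-)^{p-1}\big)\,dt\qquad\text{satisfies}\qquad U+PU<\infty\ \text{ a.e.},
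\end{equation}
and $U\in L^1(\tn)$ under (DC). Also, there are $\ell_0\ge1$ and $l>0$ such that
\begin{equation}\label{quant}
\nu\{u(t)\le\ell_0\}\ge l,\qquad\nu\{u(t)\ge-\ell_0\}\ge l\qquad\text{for a.e. }t\in(0,\tau).
\end{equation}

\emph{Step E (Taking limits).} For $k\ge k_0$ we have $u_{1,k}\le u_{n,k}\le u_{k_0}$ and $u\le u_k\le u_{k_0}$. By \eqref{fin}, $u$ is finite a.e.\ in $(0,\tau)\times\Omega$, and condition 1 of Definition \ref{defsol} holds. For a.e.\ $x$, apply dominated convergence with respect to $dt\otimes\tm_x$, first in $n$ and then in $k$. This gives
\[
\big(\cL u_{n,k}-\psi_{n,k}(u_{n,k})+f_{n,k}\big)(\cdot,x)\longrightarrow(\cL u+f)(\cdot,x)\qquad\text{in }L^1(0,\tau).
\]
Since $\theta_x$ is closed, conditions 2 and 3 follow. For all but countably many $\ell$, \eqref{fl} and Fatou's lemma give
\begin{equation}\label{fl2}
\int_0^\tau\Phi_\ell(u)\,dt\le\int_{\Omega_d}d_\ell(v_0)\,d\nu+\int_0^\tau\!\!\int_{\{|u|>\ell\}}|f|\,d\nu\,dt .
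\end{equation}
This implies condition 4. Assertion (a) follows from $U\in L^1(\tn)$.

\emph{Step F (Proof of {\rm(b)}).} Put $\sigma=(p-1)(q-1)$ and, for $L>\ell_0$, $g(\ell)=\ell^{\sigma-1}\1_{(\ell_0,L)}(\ell)$. Let $F,H$ be the primitives of $g,g^{1/p}$ that vanish at $0$. Multiply \eqref{fl2} by $g(\ell)$ and integrate in $\ell$. Apply \eqref{SV} and its counterpart for $-u$. Then apply (PI) to $H(u)$ and $H(-u)$, which vanish on the sets in \eqref{quant}. We get
\[
\int_0^\tau\!\!\int_\Omega H(|u|)^p\,d\nu\,dt\le C+C\int_0^\tau\!\!\int_\Omega|f|\,F(|u|)\,d\nu\,dt,
\]
with $C$ independent of $L$. Let $r=\min\{|u|,L\}$. Then $H(|u|)^p\ge c\,r^{(p-1)q}-C$. Moreover, $F(|u|)\le r^\sigma/\sigma$ if $q>1$, and $F(|u|)\le\log^+r$ if $q=1$. For every $\delta>0$, Young's inequality gives
\[
|f|r^\sigma\le\delta r^{(p-1)q}+C_\delta|f|^q,\qquad|f|\log^+r\le\delta r^{p-1}+C_\delta\big(1+|f|\log(1+|f|)\big)
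\]
in the respective cases. Take $\delta$ small and let $L\to\infty$. Then $|u|^{p-1}\in L^q$. Finally,
\begin{equation}\label{Lu}
|\cL u|\le C\big(1+|u|^{p-1}+\kappa P|u|^{p-1}\big),
\end{equation}
so $\cD v=\cL u+f\in L^q$.
\end{proof}

\subsection{Nonlinear dynamical boundary conditions}

\begin{theorem}\label{main}
Let $v_0\in L^1(\Omega)$ and $f\in L^1((0,T)\times\Omega)$. Problem \eqref{dyn} has a mild solution if, and only if,
\begin{equation}\label{closed}
\theta^-\le v_0\le\theta^+\ \text{ a.e.}\qquad\text{and}\qquad\cR^-\le M(t)\le\cR^+\ \text{ for }0\le t\le T .
\end{equation}
Mild solutions are unique and satisfy \eqref{L1}. Suppose that \eqref{mass} also holds. Then:
\begin{enumerate}
\item[\rm(i)] there is $u$ such that $[u,v]$ is a solution in the sense of Definition \ref{defsol};
\item[\rm(ii)] under {\rm(DC)}, this solution is strong and $\z_u\in L^1(0,T;L^1(\mu))$;
\item[\rm(iii)] under {\rm(PI)} and $(H_q)$, $1\le q<\infty$, it is strong and $|u|^{p-1},v_t\in L^q((0,T)\times\Omega)$.
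\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{closed} and \eqref{mass}, and take $[u,v]$ from Proposition \ref{key}. The inequalities in \eqref{nonsat} hold at $t=0$. Suppose they first fail at $t=T^*$. By Theorem \ref{contr2}, $\int v(t)\,d\nu=M(t)$ for $t<T^*$, and by continuity also for $t=T^*$. This contradicts \eqref{mass}. So we may take $\tau=T$, which proves (i)--(iii).

Now assume only \eqref{closed}. By Assumption \ref{A2}, there is a bounded $\hat v$ with $\theta^-\le\hat v\le\theta^+$ and $\cR^-<\int\hat v\,d\nu<\cR^+$. The data $(1-\delta)v_0+\delta\hat v$ and $(1-\delta)f$ satisfy \eqref{mass}. By \eqref{L1}, their solutions converge uniformly as $\delta\downarrow0$. The limit is a mild solution, and \eqref{L1} is preserved.

Conversely, elements of the domain of $\cB$ lie between $\theta^-$ and $\theta^+$, and elements of its range have integral zero. So every mild solution satisfies $\theta^-\le v(t)\le\theta^+$ and $\int v(t)\,d\nu=M(t)$.
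\end{proof}

\begin{remark}
Condition \eqref{mass} cannot be replaced by \eqref{closed} in (i). For $\gamma=\beta=\arctan$ and $f=0$, the constant $\pi/2$ is a mild solution and no $u$ exists. We do not decide whether (DC) still gives $v\in W^{1,1}(0,T;L^1)$ when $M$ touches $\cR^\pm$.
\end{remark}

We now show that, under the Poincar\'e inequality, (DC) is the exact condition for all these solutions to be strong.

\begin{theorem}\label{iff}
Assume {\rm(PI)}, and fix $\ap$, $T>0$ and $0<s<p-1$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] Doeblin's condition {\rm(DC)} holds.
\item[\rm(b)] For all $\gamma,\beta$ and all data satisfying \eqref{mass}, the mild solution of \eqref{dyn} belongs to $W^{1,1}(0,T;L^1(\Omega))$.
\item[\rm(c)] For $\gamma(r)=\beta(r)=|r|^{s-1}r$, $f=0$ and every $0\le v_0\in L^1(\Omega)$, the mild solution $v:[0,T]\to L^1(\Omega)$ has bounded variation.
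\end{enumerate}
\end{theorem}

For $p>2$ one may take $s=1$, which gives the nonlocal $p$-Laplacian evolution itself. The range of $s$ is sharp: if $s\ge p-1$, then $|u|^{p-1}\le1+|v|$ and every solution is strong.

Let $\mathcal Z$ be the set of bounded measurable functions $\zeta\ge0$ such that
\[
\|\zeta\|_2\le1,\qquad\int(\zeta(x)-\zeta(y))^+\,d\tm_x(y)\le2\quad\text{for a.e. }x .
\]

\begin{lemma}\label{nec}
Assume {\rm(PI)}, and let $\gamma,\beta,f,v_0$ be as in {\rm(c)}. If $v$ has bounded variation, then $u^{p-1}\in L^1((0,T)\times\Omega)$ and $\sup_{\zeta\in\mathcal Z}\int v_0\zeta\,d\nu<\infty$.
\end{lemma}

\begin{proof}
By comparison, $v\ge0$. Define $\alpha>0$ by $1+\alpha=(p-1)/s$, so that $u^{p-1}=v^{1+\alpha}$. Put
\[
M=\|v_0\|_1,\qquad N_j(t)=\int_\Omega v(t)^{1+j\alpha}\,d\nu\quad(j\ge1).
\]
We may suppose $M>0$. Constants may depend on $T$ and on an upper bound for $M$.

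\emph{Step 1.} Suppose that, on some time interval, $v$ is bounded in every $L^r(\Omega)$ with $r<\infty$. By \eqref{Lu}, so is $v_t$. Test the equation with $v^{j\alpha}$. By \eqref{ibp} and \eqref{SV},
\[
-N_j'\ge c\int|\nabla v^b|^p\,d\mu,\qquad b=\frac{1+(j+1)\alpha}p .
\]
The set $Z=\{v(t)\le2M/\nu(\Omega)\}$ has measure at least $\nu(\Omega)/2$. Applying (PI) to $v^b$ with this set, we obtain
\begin{equation}\label{Nj}
N_j'\le0,\qquad N_{j+1}\le C_j(1-N_j').
\end{equation}
If $v_0$ is bounded, then so is $v$, by comparison with constants, and \eqref{Nj} holds on $[0,T]$. H\"older's inequality gives $N_j^{1+1/j}\le M^{1/j}N_{j+1}$. Integrating the resulting differential inequality, we get
\begin{equation}\label{smooth}
t^jN_j(t)\le C_j\qquad\text{for }0<t\le T .
\end{equation}
For general $v_0$, approximate by $\min\{v_0,n\}$. By \eqref{L1} and Fatou's lemma, \eqref{smooth} still holds. Consequently \eqref{Nj} holds a.e.\ in $(0,T)$, and $v$ is locally Lipschitz from $(0,T]$ to $L^1(\Omega)$. The hypothesis therefore gives
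\[
V:=\int_0^T\|v_t\|_1\,dt<\infty .
\]

\emph{Step 2.} Since $u\ge0$, we have the one-sided bound $-v_t=-\cL u\le C_p(1+v^{1+\alpha})$. Let $K>0$, and split $\Omega$ into $\{tv^\alpha\le K\}$ and its complement. Then
\[
-\frac{tN_1'}{1+\alpha}=\int_\Omega tv^\alpha(-v_t)\,d\nu\le K\|v_t\|_1+\frac{C_p}K\int_\Omega t^2v^{2\alpha}(1+v^{1+\alpha})\,d\nu .
\]
The last integral is at most $C(1+t^2N_3)$. For $0<\delta<T$ let $Y=\int_\delta^T(-tN_1')\,dt$, which is finite. By \eqref{Nj}, an integration by parts and \eqref{smooth},
\[
\int_\delta^Tt^2N_3\,dt\le C+C\int_\delta^T(-t^2N_2')\,dt\le C+C\delta^2N_2(\delta)+C\int_\delta^TtN_2\,dt\le C(1+Y).
\]
Hence $Y\le(1+\alpha)KV+C(1+Y)/K$, with $C$ independent of $\delta$ and $K$. The choice $K=2C$ gives $Y\le C'(1+V)$. Since $\int_\delta^TN_1\,dt\le TN_1(T)+Y$, letting $\delta\downarrow0$ shows that $u^{p-1}$ is integrable.

\emph{Step 3.} Now $\z_u$ is integrable, and $|\z_u|\le C_p(1+u(x)^{p-1})$ where $u(x)>u(y)$. For $\zeta\in\mathcal Z$, \eqref{ibp} gives
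\[
\int_\Omega v_0\zeta\,d\nu\le\|v(T)\|_2+2C_p\int_0^T\!\!\int_\Omega(1+u^{p-1})\,d\nu\,dt .
\]
The right side is finite, by \eqref{smooth} and Step 2, and does not depend on $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{main} gives (a)$\Rightarrow$(b). Also (b)$\Rightarrow$(c), because $\cR^\pm=\pm\infty$ in (c). Suppose that (DC) fails. By Lemma \ref{test}, there are $\zeta_n\in\mathcal Z$ and non-null sets $B_n$ with $\zeta_n=4^n$ on $B_n$. The function
\[
v_0=\sum_{n\ge1}2^{-n}\,\frac{\1_{B_n}}{\nu(B_n)}
\]
is integrable, and $\int v_0\zeta_n\,d\nu\ge2^n$. By Lemma \ref{nec}, (c) fails.
\end{proof}

\begin{example}\label{ex}
Let $\Omega=X=\{0,1,2,\dots\}$ be the weighted graph whose edges $\{x,x+1\}$ have weights $2^{-x}$, and let $Q=Q_1$. Then $\nu(\{0\})=1$ and $\nu(\{x\})=3\cdot2^{-x}$ for $x\ge1$. Write
\[
u(x)-u(0)=\sum_{i=1}^x\big(u(x-i+1)-u(x-i)\big).
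\]
Minkowski's inequality gives $\|u-u(0)\|_p\le\sum_{i\ge1}(3\cdot2^{-i})^{1/p}\|\nabla u\|_{L^p(\mu)}$. Moreover, $\nu(Z)|u(0)|\le|\int_Zu\,d\nu|+\|u-u(0)\|_1$. So (PI) holds, and the space satisfies all the assumptions of \cite{ST}.

Let $\gamma,\beta,f$ and $v_0\ge0$ be as in Theorem \ref{iff}(c). Then
\[
v\in W^{1,1}(0,T;L^1(\Omega))\iff v_0\in L\log L(\Omega).
\]
Sufficiency follows from Theorem \ref{main}(iii) and Remark \ref{remH}. For necessity, note that $\int x^2d\nu=18$, so $\frac15\min\{x,n\}\in\mathcal Z$ for every $n$. Lemma \ref{nec} gives $\int x\,v_0\,d\nu<\infty$. Since $v_0(x)\le2^x\|v_0\|_1$, we conclude that $v_0\in L\log L$. Thus the condition on $v_0$ in $(H_1)$ cannot be weakened.

The same graph shows that the flux condition in Definition \ref{defell} is needed. Take $p=2$, $\ap(x,y,r)=r$, $\Omega_2=\{0\}$, $\gamma=0$ and $\beta(r)=r$. Then $u(x)=2^x$ and $v=\1_{\{0\}}$ satisfy $v\in\theta(u)$ and $v-\cL u=0$.
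\end{example}

\subsection{Nonlinear boundary conditions}

Let $\varGamma^-=\inf\operatorname{Ran}\gamma$ and $\varGamma^+=\sup\operatorname{Ran}\gamma$.

\begin{theorem}\label{second}
Let $v_0,f$ be data for \eqref{stat} with $\nu(\Omega_1)\varGamma^-<\int_{\Omega_1}v_0\,d\nu<\nu(\Omega_1)\varGamma^+$. There is a pair $[u,v]$ for which one of the following holds:
\begin{enumerate}
\item[\rm(i)] it is a solution on $[0,T]$;
\item[\rm(ii)] for some $T^*\in(0,T]$ it is a solution on $[0,\tau]$ for all $\tau<T^*$, and $\int_{\Omega_1}v(t)\,d\nu$ tends to $\nu(\Omega_1)\varGamma^-$ or to $\nu(\Omega_1)\varGamma^+$ as $t\uparrow T^*$.
\end{enumerate}
On these intervals $v$ is unique. The solution is strong under {\rm(DC)}, and also under {\rm(PI)} and $(H_1)$. Case {\rm(i)} occurs if
\begin{equation}\label{small}
\int_{\Omega_1}v_0^\pm\,d\nu+\int_0^T\!\!\int_\Omega f^\pm\,d\nu\,dt<\pm\,\nu(\Omega_1)\varGamma^\pm\qquad\text{for both signs.}
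\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{key}, and let $T^*$ be the first time, if any, at which the inequalities in \eqref{nonsat} fail. Uniqueness follows from \eqref{L1}. Comparison with the zero solution bounds $\int_{\Omega_1}v^\pm(t)\,d\nu$ by the left side of \eqref{small} for $t<T^*$, and by continuity for $t=T^*$. So there is no such time under \eqref{small}.
\end{proof}

The strong solutions of \cite[Theorem 3.10]{ST} require \eqref{small} together with (PI), nonsingularity, $L^{p'}$ data of finite energy and, when $\cR^\pm$ is finite, a bound on $\int_{\Omega_1}f(t)\,d\nu$ at every time.

\appendix
\section{Doeblin's condition}\label{app}

Condition (DC) is trivial when $\Omega$ is finite. We now verify it for convolution kernels.

\begin{proposition}
Let $X=\R^N$ with Lebesgue measure $\nu$, and let $dm_x(y)=J(x-y)\,dy$, where $J$ is an even probability density. Under Assumption \ref{A1}, {\rm(DC)} holds in each of the following cases:
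\begin{enumerate}
\item[\rm(i)] $Q=Q_1$ and $\operatorname{ess\,inf}_\Omega\kappa>0$. This is so when $\Omega$ is bounded and $J>0$ near the origin.
\item[\rm(ii)] $Q=Q_2$ and $\operatorname{ess\,inf}_{\Omega_1}\kappa>0$. This is so when $\Omega_2=\{x\notin\Omega_1:m_x(\Omega_1)>0\}$ is the $m$-boundary of $\Omega_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $J$ is integrable, $\sup_xm_x(A)\to0$ as $\nu(A)\to0$. So, for small $\nu(A)$, we have $P\1_{A^c}\ge\frac12$ a.e.\ in $\Omega$ in case (i), and a.e.\ in $\Omega_1$ in case (ii). In case (ii), $\tm_x$ is carried by $\Omega_1$ for $x\in\Omega_2$. Hence $P^2\1_{A^c}\ge\frac12$ a.e.\ in $\Omega_2$.

In the particular situation of (i), $\kappa=J*\1_\Omega$ is continuous and positive on the compact support of $\nu|_\Omega$. In that of (ii), reversibility gives $\kappa=1$ a.e.\ in $\Omega_1$.
\end{proof}

Case (ii) includes the one-dimensional example in the appendix of \cite{ST} for which (PI) fails. It remains to construct the test functions used in Theorem \ref{iff}.

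\begin{lemma}\label{test}
If {\rm(DC)} fails, then for every integer $n\ge2$ there is $\zeta\in\mathcal Z$ that equals $n$ on a non-null set.
\end{lemma}

\begin{proof}
Choose $A$ with $\nu(A)\le n^{-n}$ such that $\sum_{i\le n}P^i\1_{A^c}<n^{-n}$ on a non-null set. For $0\le j\le n$ put
\[
h_j=\sum_{i\le j}P^i\1_{A^c},\qquad A_j=\{h_j<n^{-j}\}.
\]
Then $A=A_0\supset A_1\supset\dots\supset A_n$ and $\nu(A_n)>0$. For $j\ge1$, on $A_j$ we have
\[
P\1_{A_{j-1}^c}\le n^{j-1}Ph_{j-1}\le n^{j-1}h_j<\frac1n .
\]
Let $\zeta=\sum_{j=1}^n\1_{A_j}$. Then $\zeta=n$ on $A_n$ and $\|\zeta\|_2^2\le n^2\nu(A)\le1$. If $\zeta(x)=j\ge1$, then $x\in A_j$, and $\zeta\ge j-1$ on $A_{j-1}$. Therefore
\[
\int(\zeta(x)-\zeta(y))^+\,d\tm_x(y)\le1+nP\1_{A_{j-1}^c}(x)\le2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAB} N. Alibaud, B. Andreianov, M. Bendahmane, Renormalized solutions of the fractional Laplace equation. C. R. Math. Acad. Sci. Paris 348 (2010), 759--762.

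\bibitem{AW} K. Ammar, P. Wittbold, Existence of renormalized solutions of degenerate elliptic-parabolic problems. Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 477--496.

\bibitem{AIMT} F. Andreu, N. Igbida, J. M. Maz\'on, J. Toledo, A degenerate elliptic-parabolic problem with nonlinear dynamical boundary conditions. Interfaces Free Bound. 8 (2006), 447--479.

\bibitem{AMRT08} F. Andreu, J. M. Maz\'on, J. D. Rossi, J. Toledo, The Neumann problem for nonlocal nonlinear diffusion equations. J. Evol. Equ. 8 (2008), 189--215.

\bibitem{AMRT} F. Andreu, J. M. Maz\'on, J. D. Rossi, J. Toledo, \emph{Nonlocal Diffusion Problems}. Math. Surveys Monogr. 165, AMS, 2010.

\bibitem{Ben} Ph. B\'enilan, \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}. Thesis, Orsay, 1972.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

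\bibitem{BCS} Ph. B\'enilan, M. G. Crandall, P. Sacks, Some $L^1$ existence and dependence results for semilinear elliptic equations under nonlinear boundary conditions. Appl. Math. Optim. 17 (1988), 203--224.

\bibitem{BHSW} D. Bianchi, B. Hua, A. G. Setti, R. K. Wojciechowski, The generalized porous medium equation on graphs: well-posedness, extinction, and mass conservation. arXiv:2607.23091.

\bibitem{BSW} D. Bianchi, A. G. Setti, R. K. Wojciechowski, The generalized porous medium equation on graphs: existence and uniqueness of solutions with $\ell^1$ data. Calc. Var. Partial Differential Equations 61 (2022).

\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CW} J. Carrillo, P. Wittbold, Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems. J. Differential Equations 156 (1999), 93--121.

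\bibitem{GMP} G. Grillo, M. Muratori, M. M. Porzio, Porous media equations with two weights: smoothing and decay properties of energy solutions via Poincar\'e inequalities. Discrete Contin. Dyn. Syst. 33 (2013), 3599--3640.

\bibitem{Lin} M. Lin, On the uniform ergodic theorem. Proc. Amer. Math. Soc. 43 (1974), 337--340.

\bibitem{MST} J. M. Maz\'on, M. Solera, J. Toledo, Evolution problems of Leray--Lions type with nonhomogeneous Neumann boundary conditions in metric random walk spaces. Nonlinear Anal. 197 (2020); arXiv:1911.04778.

\bibitem{MT} J. M. Maz\'on, J. Toledo, Doubly nonlinear diffusion equations on metric graphs. arXiv:2604.12589.

\bibitem{MeTw} S. Meyn, R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge Univ. Press, 2009.

\bibitem{ST} M. Solera, J. Toledo, Nonlocal doubly nonlinear diffusion problems with nonlinear boundary conditions. J. Evol. Equ. 23 (2023), no.~2; arXiv:2103.00340.

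\bibitem{SZ} P. S\"urig, X. Zhao, Leibenson's equation on graphs. arXiv:2608.15168.

\end{thebibliography}

\end{document}
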